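\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\counterwithout{subsection}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
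\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{Derived equivalence of posets depends on the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flip-flop between two posets, such as the one a 1-APR tilt induces on torsion classes, gives a derived equivalence with arbitrary coefficients.
We show that derived equivalences of finite posets do not behave like this in general.
For every $N$ we construct two lattices which are derived equivalent exactly when $N$ is invertible.
We also construct two posets which are derived equivalent only in characteristic~$2$, and two posets which are derived equivalent over every abelian category but not over spectra.
Finally, we prove that the last two phenomena cannot occur for lattices.
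This determines all sets of characteristics in which two finite lattices can be derived equivalent, and shows that finite lattices of torsion classes which are derived equivalent over $\Z$ are so over every stable $\infty$-category.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two finite posets are called derived equivalent over a field $k$ when their incidence algebras over $k$ are.
This relation was studied by Ladkani in \cite{Lad1}.
It is the subject of several conjectures of Chapoton \cite{Cha}, which are mostly supported by computations of Coxeter polynomials, an invariant that does not involve $k$.

The main tool for producing such equivalences is the flip-flop \cite{Lad2}.
Given an order-preserving map $f:J\to B$, one orders $J\sqcup B$ by placing each $a\in J$ either below or above $f(a)$.
The two resulting posets are \emph{universally} derived equivalent: their diagrams in any abelian category have equivalent derived categories.
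By work of Dyckerhoff, Jasso and Walde \cite{DJW}, the same holds for diagrams in any stable $\infty$-category, in line with the programme of Groth and \v S\v tov\'i\v cek \cite{GrS}.

Posets of torsion classes are an important source of examples.
Ladkani showed that reflecting a quiver changes the poset of functorially finite torsion classes by a flip-flop \cite{Lad3}, and Goguet \cite{Gog} recently extended this to all 1-APR tilts and to arbitrary torsion classes.
In each case the coefficients play no role.

These results raise a basic question.
Is derived equivalence a relation between the posets themselves, or can it depend on the coefficients?
Homological invariants of a single poset, such as its global dimension \cite{IZ} or its Hochschild cohomology \cite{GeS}, are known to depend on the characteristic.
We are not aware, however, of an earlier pair of posets which is derived equivalent over one field and not over another.
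The goal of this paper is to answer the question and, for lattices, to determine exactly how the characteristic can intervene.

\begin{theorem}\label{thm:lattices}
For every integer $N\geq1$ there are finite lattices $L^-$ and $L^+$ which are derived equivalent over a commutative ring $R$ if and only if $N$ is invertible in $R$.
\end{theorem}

For posets which are not lattices, an equivalence can be confined to a single prime.

\begin{theorem}\label{thm:two}
There are finite posets which are derived equivalent over a field $k$ if and only if $k$ has characteristic $2$.
\end{theorem}

Even a universal equivalence need not come from flip-flops.
Let $\Sp$ denote the $\infty$-category of spectra.

\begin{theorem}\label{thm:spectra}
There are finite posets $X$ and $Y$ such that $\D^{\mathrm b}(\Fun(X,\mathcal E))\simeq\D^{\mathrm b}(\Fun(Y,\mathcal E))$ for every abelian category $\mathcal E$, while the $\infty$-categories $\Fun(X,\Sp)$ and $\Fun(Y,\Sp)$ are not equivalent.
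In particular, $X$ and $Y$ are not connected by flip-flops, nor by any other operations valid in all stable $\infty$-categories.
\end{theorem}

Our last result says that neither Theorem~\ref{thm:two} nor Theorem~\ref{thm:spectra} has an analogue for lattices.

\begin{theorem}\label{thm:lifting}
Let $X$ and $Y$ be finite posets, one of which has a least element.
\begin{enumerate}
\item If they are derived equivalent over some field, then they are derived equivalent over some field of characteristic $0$, and over some field of characteristic $p$ for all but finitely many primes $p$.
\item If they are derived equivalent over $\Z$, then $\Fun(X,\mathcal C)\simeq\Fun(Y,\mathcal C)$ for every stable $\infty$-category $\mathcal C$.
\end{enumerate}
\end{theorem}

By Theorems~\ref{thm:lattices} and~\ref{thm:lifting}, the non-empty sets of characteristics in which two finite lattices can be derived equivalent are exactly the cofinite sets containing $0$.
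Theorem~\ref{thm:lifting} applies to all finite lattices of torsion classes.
We stress that the lattices of Theorem~\ref{thm:lattices} are not of this kind, and we do not decide whether finitely many bad primes can occur for torsion classes.

We now describe the strategy.
All our examples are obtained by adjoining an antichain to a poset built from a triangulated space.
The equivalences combine two known ideas.
The first, which goes back to Barot and Lenzing \cite{BL}, is that a one-point extension only depends on the orbit of the attaching object under autoequivalences.
The second is that the Serre functor of a face poset sends the constant diagram to the dualising complex (compare \cite{Cur}).
An equivalence thus exists as soon as the space is an orientable homology manifold, and this condition depends on the coefficients.

It is harder to show that no equivalence exists otherwise, since in each of our pairs the two posets have congruent Cartan matrices and the same Hochschild cohomology.
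We use the traces of the powers of the Serre functor, which are known derived invariants (see for instance \cite{BFK}).
We do not compute them.
Instead we adjoin $r$ copies of each new element and estimate the traces as $r$ grows, which isolates the contribution of the topology.

The paper is organised as follows.
Sections~\ref{sec:diagrams} and~\ref{sec:extensions} contain preliminaries on diagrams and extensions, and section~\ref{sec:traces} constructs a filtration on the traces.
Theorem~\ref{thm:lattices} is proved in sections~\ref{sec:lat-eq} and~\ref{sec:lat-neq}, and Theorems~\ref{thm:two} and~\ref{thm:spectra} in sections~\ref{sec:or-eq} and~\ref{sec:or-neq}.
In section~\ref{sec:lifting} we prove Theorem~\ref{thm:lifting}, and in section~\ref{sec:torsion} we apply it to torsion classes.

\section*{Conventions}

All posets are finite.
The letter $R$ denotes a commutative ring or a connective commutative ring spectrum, such as the sphere spectrum $\Sph$.
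We write $\Perf R$ for the stable $\infty$-category of perfect $R$-modules, $\Sigma$ for the shift and $(-)^\vee$ for the $R$-linear dual.
Stable categories and functors between them are $R$-linear, functors are exact, and $\Hom$, $\otimes$, limits and colimits are derived.
Except where spectra appear, the reader may work with dg categories.
Homology is indexed so that $H_n(\Sigma^nk)=k$.
The chains $C_*(U)$ and cochains $C^*(U)$ of a poset $U$ are those of its order complex, with coefficients in $R$.

\numberwithin{theorem}{subsection}

\section{Preliminaries}

\subsection{Diagrams on a poset}\label{sec:diagrams}

For a poset $X$ we set $\D(X)=\D(X;R)=\Fun(X,\Perf R)$.

\begin{definition}
Two posets $X$ and $Y$ are \emph{derived equivalent over $R$} if there is an $R$-linear equivalence $\D(X;R)\simeq\D(Y;R)$.
\end{definition}

For a commutative ring $R$, this means that the incidence algebras are derived equivalent as $R$-algebras \cite{Ric1}.
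The relation is preserved by base change along any map $R\to R'$.

For a convex subset $U\subseteq X$, let $\one_U$ be the diagram which is constant with value $R$ on $U$ and zero elsewhere.
We write
\[\one=\one_X,\qquad P_x=\one_{\up x},\qquad I_x=\one_{\down x},\qquad \sigma_x=\one_{\{x\}}.\]
We have $\Hom(P_x,Z)=Z(x)$.
More generally $\Hom(\one_U,Z)=\lim_UZ$ for an upper set $U$, so that for two upper sets
\begin{equation}\label{eq:hom}
\Hom(\one_U,\one_{U'})\simeq C^*(U,U\setminus U').
\end{equation}

The category $\D(X)$ is freely generated by the diagram $X\op\to\D(X)$, $x\mapsto P_x$.
Hence an equivalence over $\Sph$ gives $\Fun(X,\mathcal C)\simeq\Fun(Y,\mathcal C)$ for every stable $\mathcal C$, and an equivalence over $\Z$ does so for every $\Z$-linear stable $\mathcal C$.
For an abelian category $\mathcal E$ we have $\D^{\mathrm b}(\Fun(X,\mathcal E))\simeq\Fun(X,\D^{\mathrm b}(\mathcal E))$, because $X$ is a finite direct category \cite[Section~7.6]{Cis}.
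Therefore an equivalence over $\Z$ is universal.

All categories in sections~\ref{sec:diagrams} to~\ref{sec:or-neq} have perfect $\Hom$ modules and a full exceptional collection.
Such a category has a Serre functor $\nu$, characterised by $\Hom(Z,\nu Z')\simeq\Hom(Z',Z)^\vee$, and Serre functors commute with equivalences.
In $\D(X)$ we have $\nu P_x=I_x$.
If $i$ is fully faithful with right adjoint $j$, the defining property gives
\begin{equation}\label{eq:serre}
j\nu i\simeq\nu.
\end{equation}

We set $\omega=\nu\one$.
By \eqref{eq:hom} we have $\omega(y)=C_*(X,X\setminus\up y)$ and $\Hom(\one,\omega)=C_*(X)$.
By the \emph{face poset} of a simplicial complex we mean its poset of non-empty faces.
For a face poset, $\omega(y)$ is the local homology at an interior point of the face $y$.
This proves the following.

\begin{lemma}\label{lem:orientation}
Let $R$ be a commutative ring and $B$ the face poset of a simplicial complex.
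Assume that the local homology at each point is free of rank one, concentrated in degree $d$, and generated by the image of a fixed class in $H_d(B;R)$.
Then this class is an isomorphism $\Sigma^d\one\to\omega$.
\end{lemma}

\subsection{Extensions by a family of objects}\label{sec:extensions}

\begin{definition}
Let $E=(E_a)_{a\in J}$ be a finite family of objects of $\B$.
The \emph{extension} $\B[E]$ is the category of tuples consisting of an object $Z\in\B$ and, for each $a\in J$, a module $W_a\in\Perf R$ with a morphism $W_a\otimes E_a\to Z$.
\end{definition}

\begin{remark}\label{rem:invariance}
Up to equivalence, $\B[E]$ does not change if we shift some of the $E_a$, or if we apply the same autoequivalence of $\B$ to all of them.
\end{remark}

Let $i:\B\to\B[E]$ be the embedding given by $W_a=0$, and let $j$ be its right adjoint, which returns $Z$.
Let $\varphi_a$ be the functor returning $W_a$, and let $\sigma_a$ be the object whose only non-zero component is $W_a=R$.
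Setting $u=ij$ and $\pi_a=\varphi_a(-)\otimes\sigma_a$, we get a triangle of functors
\begin{equation}\label{eq:triangle}
u\longrightarrow\id\longrightarrow\bigoplus_{a\in J}\pi_a .
\end{equation}
For $a,b\in J$ and $g\geq1$ we define $G_g(a,b)=\varphi_b\,\nu\,(u\nu)^{g-1}\sigma_a\in\Perf R$.

\begin{lemma}\label{lem:steps}
We have $G_g(a,b)\simeq\Sigma\Hom_\B(E_b,\nu^gE_a)$, unless $g=1$ and $a=b$.
In that case, $G_1(a,a)$ is the cone of a morphism $\Hom_\B(E_a,\nu E_a)\to R$.
\end{lemma}

\begin{proof}
Let $Q_a$ be the object with $Z=E_a$, $W_a=R$, the identity as structure morphism, and $W_b=0$ for $b\neq a$.
It corepresents $\varphi_a$, and there is a triangle $iE_a\to Q_a\to\sigma_a$.
Hence $\Hom(\sigma_a,iZ)\simeq\Sigma^{-1}\Hom(E_a,Z)$, which by Serre duality means that $j\nu\sigma_a\simeq\Sigma\nu E_a$.
We also have
\[\varphi_b\nu iZ\simeq\Hom(iZ,Q_b)^\vee\simeq\Hom(Z,E_b)^\vee\simeq\Hom(E_b,\nu Z).\]
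Together with \eqref{eq:serre}, these two formulas settle the case $g\geq2$.

For $g=1$ we have $G_1(a,b)\simeq\Hom(\sigma_a,Q_b)^\vee$.
By the triangle above, this is the cone of a morphism $\Hom(E_b,\nu E_a)\to\Hom(Q_a,Q_b)^\vee$, whose target is $R$ if $a=b$ and zero otherwise.
\end{proof}

The next lemma recognises extensions among categories of diagrams.

\begin{lemma}\label{lem:recognition}
Let $B\subseteq X$ be a subposet whose complement $J$ is an antichain.
For $a\in J$, set $U_a=\{z\mid z>a\}$ and $D_a=\{z\mid z<a\}$.
Then $\D(X)\simeq\D(B)[E]$ for a family $E$ with the following properties.
\begin{enumerate}
\item If $D_a=\emptyset$, then $E_a=\one_{U_a}$.
\item If $U_a=\emptyset$, then $E_a=\nu^{-1}\one_{D_a}$.
\item If $D_a=\down x$ and $U_a=\up y$, then $E_a=P_x/P_y:=\cone(P_y\to P_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j:\D(X)\to\D(B)$ be the restriction and $i$ its fully faithful left adjoint.
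The kernel of $j$ is generated by the $\sigma_a$ for $a\in J$.
Since $U_a\subseteq B$, we have a triangle $i\one_{U_a}\to P_a\to\sigma_a$.
It shows that these objects are exceptional and pairwise orthogonal, and that
\begin{equation}\label{eq:jnu}
j\nu\sigma_a\simeq\cone(\nu\one_{U_a}\to\one_{D_a}).
\end{equation}

By this semiorthogonal decomposition, $\D(X)$ is equivalent to the category of tuples formed by $Z\in\D(B)$, modules $W_a$, and morphisms $W_a\otimes\Sigma^{-1}\sigma_a\to iZ$.
Define $E_a$ by $\Sigma\nu E_a=j\nu\sigma_a$.
Serre duality gives $\Hom(\Sigma^{-1}\sigma_a,iZ)\simeq\Hom(E_a,Z)$ naturally in $Z$, so that $\D(X)\simeq\D(B)[E]$.

The three formulas follow from \eqref{eq:jnu}, where in the third case the morphism is the canonical one $I_y\to I_x$.
They hold up to a shift, which we may drop by Remark~\ref{rem:invariance}.
\end{proof}

\subsection{Traces of powers of the Serre functor}\label{sec:traces}

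An endofunctor $\Phi$ of one of our categories has a trace $\tr\Phi\in\Perf R$, namely the Hochschild homology with coefficients in $\Phi$.
We use three standard properties (see for instance \cite{HSS}).
The trace is an exact functor of $\Phi$.
It satisfies $\tr(\Phi\Psi)\simeq\tr(\Psi\Phi)$ for functors going back and forth between two categories.
On $\Perf R$, it sends $W\otimes-$ to $W$.

\begin{definition}
For $n\geq1$ we set $\Theta_n(\A)=\tr(\nu_\A^n)$, and we write $\Theta_n(X)$ for $\Theta_n(\D(X))$.
\end{definition}

Posets which are derived equivalent over $R$ have isomorphic modules $\Theta_n$.

Now consider an extension $\B[E]$ indexed by $J$.
A \emph{word} is a map from a non-empty subset of $\Z/n$ to $J$.
Let $a_1,\dots,a_m$ be its letters in cyclic order, set $a_{m+1}=a_1$, and let $g_t$ be the distance from the position of $a_t$ to that of $a_{t+1}$, so that $g_1+\dots+g_m=n$.
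The \emph{value} of the word is
\[G_{g_1}(a_1,a_2)\otimes G_{g_2}(a_2,a_3)\otimes\dots\otimes G_{g_m}(a_m,a_1).\]

\begin{proposition}\label{prop:filtration}
There is a filtration
\[\Theta_n(\B)=F_0\to F_1\to\dots\to F_n=\Theta_n(\B[E])\]
such that $F_m/F_{m-1}$ is the direct sum of the values of the words with $m$ letters.

Moreover, for $J'\subseteq J$ there is a filtered morphism $\Theta_n(\B[E|_{J'}])\to\Theta_n(\B[E])$ which is the identity on $F_0$, and which on the other graded pieces is the inclusion of the words with letters in $J'$.
\end{proposition}

\begin{proof}
The functor $T(f_1,\dots,f_n)=\tr(\nu f_n\cdots\nu f_1)$ is exact in each variable, and $T(\id,\dots,\id)=\Theta_n(\B[E])$.
We filter each variable in two steps by \eqref{eq:triangle} and take the total filtration.
Its first term is $T(u,\dots,u)\simeq\tr((j\nu i)^n)$, which is $\Theta_n(\B)$ by \eqref{eq:serre}.

The quotient $F_m/F_{m-1}$ is the sum of the terms in which $m$ variables are of the form $\pi_a$ and the others are $u$.
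These terms are indexed by the words with $m$ letters.
Each $\pi_a$ factors through $\Perf R$.
By cyclicity, such a term is thus the trace on $\Perf R$ of the composite of the functors $G_{g_t}(a_t,a_{t+1})\otimes-$, which is the value of the word.

For the last claim, let $u'$ be the endofunctor of $\B[E]$ which replaces $W_a$ by $0$ for $a\notin J'$.
As above, $T(u',\dots,u')\simeq\Theta_n(\B[E|_{J'}])$.
The morphism $u\to\id$ factors through $u'$, and $u'/u=\bigoplus_{a\in J'}\pi_a$.
Applying $T$ to $u'\to\id$ gives the required morphism.
\end{proof}

\section{Dependence on the characteristic for lattices}

\subsection{Adding bounds to a flip-flop}\label{sec:lat-eq}

Fix $N\geq1$.
Let $M$ be a triangulation of the lens space $S^3/(\Z/N)$.
It is a closed oriented $3$-manifold with $H_1(M;\Z)=\Z/N$ and $H_2(M;\Z)=0$.
Let $B$ be the face poset of the suspension of $M$.
Let $L=B\sqcup\{\hat0,\hat1\}$ be the lattice obtained by adding a least element (the empty face) and a greatest element.
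We choose an edge $x=\{v,w\}$, where $v$ is a suspension point and $w$ is a vertex of $M$.

\begin{definition}
Let $r\geq1$.
We obtain $L^-$ from $L$ by inserting $r$ pairwise incomparable elements, each with unique lower cover $\hat0$ and unique upper cover $x$.
We obtain $L^+$ in the same way, with lower cover $x$ and upper cover $\hat1$.
\end{definition}

Both posets are lattices.
Indeed, the join of a new element with an element incomparable to it is computed by replacing new elements with their upper cover.
If we remove $\hat0$ and $\hat1$, the two posets are related by the flip-flop along the constant map with value $x$.
It is the addition of the bounds which makes the coefficients matter.

Set $E^-=P_{\hat0}/P_x$ and $E^+=P_x/P_{\hat1}$ in $\D(L)$.
By Lemma~\ref{lem:recognition}, $\D(L^\pm)$ is the extension of $\D(L)$ by $r$ copies of $E^\pm$.
Since $\nu P_y=I_y$, we have
\begin{equation}\label{eq:nuE}
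\nu E^-\simeq\Sigma\one_{\{v,w,x\}},\qquad \nu E^+\simeq\Sigma\one_{L\setminus\down x}.
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $X$ be a poset and $\Phi$ an autoequivalence of $\D(X)$ with $\Phi\one\simeq\one$.
Let $X'$ be obtained from $X$ by adding a least or a greatest element.
Then $\D(X')$ has an autoequivalence which fixes $\one$, and which agrees with $\Phi$ on diagrams extended by zero from $X$.
\end{lemma}

\begin{proof}
In the first case, $\D(X')$ is the category of triples $(Z,W,W\otimes\one\to Z)$.
We apply $\Phi$ to $Z$ and to the morphism, using a fixed isomorphism $\Phi\one\simeq\one$.
This preserves the constant diagram $(\one,R,\id)$, and sends $(Z,0,0)$ to $(\Phi Z,0,0)$.
In the second case we argue in the same way with triples $(Z,W,Z\to W\otimes\one)$.
\end{proof}

\begin{proposition}\label{prop:lat-eq}
If $N$ is invertible in the commutative ring $R$, then $L^-$ and $L^+$ are derived equivalent over $R$.
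\end{proposition}

\begin{proof}
The manifold $M$ has the $R$-homology of $S^3$, so Lemma~\ref{lem:orientation} applies to its suspension with $d=4$.
Thus the autoequivalence $\Sigma^{-4}\nu$ of $\D(B)$ fixes $\one$.
Applying Lemma~\ref{lem:bounds} twice, we extend it to an autoequivalence $\Phi$ of $\D(L)$.

The object $E^+$ is the extension by zero of $P_x\in\D(B)$.
Hence $\Phi E^+$ is the extension by zero of $\Sigma^{-4}I_x\in\D(B)$, and \eqref{eq:nuE} gives
\[\Phi E^+\simeq\Sigma^{-4}\one_{\{v,w,x\}}\simeq\Sigma^{-5}\nu E^-.\]
We conclude by Remark~\ref{rem:invariance}, applied to the autoequivalence $\nu^{-1}\Phi$.
\end{proof}

\subsection{The obstruction at the primes dividing \texorpdfstring{$N$}{N}}\label{sec:lat-neq}

In this section the coefficients form a field $k$.
Let $M^\circ\subseteq M$ be the subcomplex of faces not containing $w$.
It is homotopy equivalent to $M$ with a point removed, so $H_1(M^\circ;\Z)=\Z/N$.

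\begin{lemma}\label{lem:K}
In $\D(L)$ we have
\[\Hom(E^+,\nu^2E^+)=0\qquad\text{and}\qquad\Hom(E^-,\nu^2E^-)\simeq\Sigma^2\widetilde C_*(M^\circ).\]
\end{lemma}

\begin{proof}
By Serre duality it suffices to compute the duals $\Hom(\nu E^\pm,E^\pm)$.

Set $U=L\setminus\down x$.
By \eqref{eq:hom} and \eqref{eq:nuE}, the module $\Hom(\nu E^+,E^+)$ is a shift of $C^*(U\setminus\{\hat1\},U\setminus\up x)$.
The first of these two posets consists of the faces not contained in $x$, and the second of the faces incomparable to $x$.
The map $z\mapsto z\setminus x$ is order-preserving and below the identity.
It is therefore a deformation retraction of each of them onto the poset of faces disjoint from $x$.
So the relative cochains vanish.

We turn to $E^-$.
Let $z\neq\hat1$ be an element of $L$, and set $U_z=\{z'\mid z'>z\}$.
This poset is contractible, since it contains $\hat1$.
By the triangle $\one_{U_z}\to P_z\to\sigma_z$, the module $\Hom(\sigma_z,P_y)$ is the fibre of $P_y(z)\to C^*(U_z,U_z\setminus\up y)$.
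Hence
\[\Hom(\sigma_z,P_y)\simeq
\begin{cases}0&\text{if }y\leq z,\\ \Sigma^{-2}\widetilde C^*(U_z\setminus\up y)&\text{otherwise.}\end{cases}\]

The diagram $\one_{\{v,w,x\}}$ is filtered by $\sigma_v$, $\sigma_w$ and $\sigma_x$, and none of these has morphisms to $P_{\hat0}$.
The triangle $P_{\hat0}\to E^-\to\Sigma P_x$ and \eqref{eq:nuE} then give
\[\Hom(\nu E^-,E^-)\simeq\Hom(\one_{\{v,w,x\}},P_x).\]
The contribution of $\sigma_x$ is zero.
The poset $U_w\setminus\up x$ is the face poset of the link of $w$ with the vertex $v$ deleted.
This complex is a cone whose apex is the other suspension point, so the contribution of $\sigma_w$ is zero too.
Finally $U_v\setminus\up x$ is the face poset of $M^\circ$, so $\sigma_v$ contributes $\Sigma^{-2}\widetilde C^*(M^\circ)$.
\end{proof}

\begin{proposition}\label{prop:lat-neq}
Assume that the characteristic of $k$ is a prime dividing $N$, and that
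\[2r>\dim H_3\Theta_2(L)+\dim H_4\Theta_2(L).\]
Then $L^-$ and $L^+$ are not derived equivalent over $k$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:filtration} with $n=2$ to both lattices.
In both cases $F_0=\Theta_2(L)$.

Each of $E^\pm$ is the cone of the generating morphism in an exceptional pair, hence is exceptional.
So $\Hom(E^\pm,\nu E^\pm)\simeq k$, and by Lemma~\ref{lem:steps} every $G_1(a,b)$ has homology in degrees $0$ and $1$ only.
Therefore $F_2/F_1$ has no homology in degrees above $2$, and $H_4\Theta_2(L^\pm)\simeq H_4F_1$.

There are $2r$ words with one letter, each with value $\Sigma\Hom(E^\pm,\nu^2E^\pm)$.
For $L^+$, Lemma~\ref{lem:K} gives $F_1=F_0$, so
\[\dim H_4\Theta_2(L^+)=\dim H_4\Theta_2(L).\]
For $L^-$, it gives $H_4(F_1/F_0)\simeq H_1(M^\circ;k)^{\oplus2r}\simeq k^{2r}$, so
\[\dim H_4\Theta_2(L^-)\geq2r-\dim H_3\Theta_2(L).\]
By the assumption on $r$, these two dimensions differ.
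\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
The bound in Proposition~\ref{prop:lat-neq} only depends on the characteristic of $k$.
We choose $r$ satisfying it for every prime dividing $N$.
If $N$ is invertible in $R$, we apply Proposition~\ref{prop:lat-eq}.
Otherwise $R$ has a residue field in which $N$ vanishes, and an equivalence over $R$ would contradict Proposition~\ref{prop:lat-neq} after base change.
\end{proof}

\begin{remark}
Since $L^-$ and $L^+$ are derived equivalent over $\mathbb Q$, their Cartan matrices are congruent over $\Z$.
Since they are contractible, they have the same Hochschild cohomology over every field \cite{GeS}.
Thus these invariants, and in particular the Coxeter polynomial, do not determine the derived category of a lattice.
\end{remark}

\section{Dependence on orientations for arbitrary posets}

\subsection{Two posets associated to a manifold}\label{sec:or-eq}

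Let $V$ be the face poset of a smooth triangulation of a closed connected manifold of dimension $d$, with tangent bundle $\tau$.
We use the same letter for the manifold.
The diagram $\omega\in\D(V)$ is locally constant with value $\Sigma^dR$, hence invertible for the pointwise tensor product.
Tensoring with $\omega$ is an autoequivalence, so it commutes with $\nu$.
This gives $\nu\omega^m\simeq\omega^{m+1}$, and therefore
\begin{equation}\label{eq:thom}
\Hom(\one,\omega^{m+1})\simeq\Hom(\omega^m,\one)^\vee\simeq\colim_V\omega^m=:V^{m\tau}.
\end{equation}

Over a commutative ring, $\omega$ is the orientation local system placed in degree $d$.
Over $\Sph$, it is the stable spherical fibration of $\tau$, and $V^{m\tau}$ is the usual Thom spectrum.
Indeed, the case $m=-1$ of \eqref{eq:thom} gives a morphism $\Sph\to\Hom(\one,\one)\simeq\colim_V\omega^{-1}$ representing the fundamental class, and this characterises the normal fibration \cite{Ati,Spi}.

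\begin{definition}
Let $B=V\times\{1<2<3\}$, and let $A$ and $C$ be two sets with $r$ elements each.
We define two posets $X_V$ and $Y_V$ on the set $B\sqcup A\sqcup C$, both containing $B$ as a subposet.
\begin{enumerate}
\item In both posets, every element of $A$ is below every element of $V\times\{3\}$.
\item In $X_V$, every element of $C$ is below every element of $B$.
\item In $Y_V$, every element of $C$ is above every element of $V\times\{1\}$.
\end{enumerate}
There are no other relations.
\end{definition}

The external tensor product $\boxtimes$ of diagrams on $V$ and on $\{1<2<3\}$ is compatible with $\Hom$ and with Serre functors.
For a power $\xi$ of $\omega$, let $\A_\xi$ be the extension of $\D(B)$ by the objects
\[E_a=\one\boxtimes P_3\quad(a\in A),\qquad E_c=\xi\boxtimes P_1\quad(c\in C).\]

\begin{proposition}\label{prop:or-eq}
We have $\D(X_V)\simeq\A_{\one}$ and $\D(Y_V)\simeq\A_{\omega^{-1}}$.
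In particular, if $V$ is orientable over a commutative ring $R$, then $X_V$ and $Y_V$ are derived equivalent over $R$.
\end{proposition}

\begin{proof}
The subset $A\sqcup C$ is an antichain in both posets, and we have $\one_{V\times\{1\}}=\one\boxtimes I_1\simeq\nu(\omega^{-1}\boxtimes P_1)$.
So the first claim follows from Lemma~\ref{lem:recognition}.
The second follows from Lemma~\ref{lem:orientation} and Remark~\ref{rem:invariance}.
\end{proof}

\subsection{Detecting the tangent bundle}\label{sec:or-neq}

We now recover information about $\xi$ from the trace $\Theta_4(\A_\xi)$, filtered as in Proposition~\ref{prop:filtration}.

\begin{proposition}\label{prop:mixed}
There is an isomorphism $\Theta_4(\A_\xi)/F_1\simeq\Pi\oplus\Omega_\xi^{\oplus4r^2}$, where $\Pi$ does not depend on $\xi$, and
\[\Omega_{\one}\simeq\Sigma^4\,V^{0}\otimes V^{2\tau},\qquad\Omega_{\omega^{-1}}\simeq\Sigma^4\,V^{\tau}\otimes V^{\tau}.\]
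\end{proposition}

\begin{proof}
On the chain $\{1<2<3\}$ we have
\[\nu P_3=P_1,\qquad\nu^2P_3=\sigma_1,\qquad\nu^3P_3=\Sigma\sigma_2,\qquad\nu^4P_3=\Sigma^2P_3.\]
For $a\in A$ and $c\in C$, Lemma~\ref{lem:steps} gives
\[G_g(c,a)\simeq\Sigma\Hom(\one,\xi\otimes\omega^g)\otimes\Hom(P_3,\nu^{g+1}P_3).\]
This vanishes for $g=1$ and $g=2$, and it is $\Sigma^3\Hom(\one,\xi\otimes\omega^3)$ for $g=3$.
Similarly $G_1(a,c)\simeq\Sigma\Hom(\xi,\omega)$.

Call a word \emph{mixed} if it has letters in both $A$ and $C$.
A mixed word contains a letter of $C$ followed cyclically by a letter of $A$.
If its value is non-zero, the distance from the first to the second must be $3$, so the word has no other letter.
There are $4r^2$ such words, each with value
\[\Omega_\xi=\Sigma^4\Hom(\xi,\omega)\otimes\Hom(\one,\xi\otimes\omega^3).\]
The formulas for $\Omega_{\one}$ and $\Omega_{\omega^{-1}}$ follow from \eqref{eq:thom}.

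Write $\Theta=\Theta_4(\A_\xi)$.
Let $\Theta^A$ and $\Theta^C$ be the corresponding traces for the subfamilies indexed by $A$ and by $C$, and let $\Theta'$ be their pushout over $F_0$.
By Proposition~\ref{prop:filtration} we have a filtered morphism $\Theta'\to\Theta$, which on graded pieces is the inclusion of the words that are not mixed.
It is thus an isomorphism on $F_1$, and we obtain a triangle
\[\Pi\longrightarrow\Theta/F_1\longrightarrow\Omega_\xi^{\oplus4r^2},\qquad\text{where }\Pi=\Theta^A/F_1\Theta^A\oplus\Theta^C/F_1\Theta^C.\]
The third term is a direct summand of $F_2/F_1$, so the morphism $F_2/F_1\to\Theta/F_1$ splits this triangle.

It remains to see that $\Pi$ does not depend on $\xi$.
This is clear for the first summand.
For the second, we use that tensoring with $\xi\boxtimes\one$ is an autoequivalence of $\D(B)$ which sends $\one\boxtimes P_1$ to $E_c$.
\end{proof}

\begin{remark}\label{rem:size}
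The module $F_1$ is an extension of $4r$ copies of $G_4(a,a)$ and $4r$ copies of $G_4(c,c)$ by $\Theta_4(B)$.
These three modules do not depend on $r$, and they are obtained by base change from finite spectra.
Hence the total dimension of the homology of $F_1$ over a field is $O(r)$, with a constant that does not depend on the field.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We take $V=\mathbb{RP}^2$.
It is orientable over fields of characteristic $2$, so over these fields $X_V$ and $Y_V$ are derived equivalent by Proposition~\ref{prop:or-eq}.

Let $k$ be a field of any other characteristic.
The homology of $V$ is then $k$ in degree $0$, and its homology with coefficients in the orientation local system is $k$ in degree $2$.
Thus $V^0\simeq k$, $V^{2\tau}\simeq\Sigma^4k$ and $V^\tau\simeq\Sigma^4k$, which gives
\[\Omega_{\one}\simeq\Sigma^8k,\qquad\Omega_{\omega^{-1}}\simeq\Sigma^{12}k.\]
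By Proposition~\ref{prop:mixed} and Remark~\ref{rem:size},
\[\dim H_8\Theta_4(X_V)-\dim H_8\Theta_4(Y_V)=4r^2+O(r),\]
uniformly in $k$.
For large $r$, the two posets are therefore not derived equivalent over any such field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
We take $V=\mathbb{CP}^2$.
It is orientable, so $X_V$ and $Y_V$ are derived equivalent over $\Z$, and hence universally derived equivalent (section~\ref{sec:diagrams}).

An equivalence $\Fun(X_V,\Sp)\simeq\Fun(Y_V,\Sp)$ would restrict to the compact objects, giving a derived equivalence over $\Sph$.
It thus suffices to distinguish the finite spectra $\Theta_4(X_V)$ and $\Theta_4(Y_V)$.
For a finite spectrum $W$, let $\rho(W)$ be the rank of
\[\Sq^2:H^{12}(W;\mathbb F_2)\longrightarrow H^{14}(W;\mathbb F_2).\]
This number is additive on direct sums.
If $F\to W\to W'$ is a triangle, the map $H^*(W')\to H^*(W)$ commutes with $\Sq^2$, and its kernel and cokernel have dimension at most $\dim H^*(F)$.
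Hence $|\rho(W)-\rho(W')|\leq2\dim H^*(F;\mathbb F_2)$.

The spectra $\Omega_{\one}$ and $\Omega_{\omega^{-1}}$ are the fourth suspensions of the Thom spectra of the bundles $0\times2\tau$ and $\tau\times\tau$, of rank $8$ on $V\times V$.
In both cases $H^{12}$ is spanned by the Thom class, on which $\Sq^2$ acts as multiplication by the second Stiefel--Whitney class.
We have $w_1(\tau)=0$, and $w_2(\tau)$ is the generator $h$ of $H^2(V;\mathbb F_2)$.
Therefore
\[w_2(0\times2\tau)=0,\qquad w_2(\tau\times\tau)=h\otimes1+1\otimes h\neq0,\]
so that $\rho(\Omega_{\one})=0$ and $\rho(\Omega_{\omega^{-1}})=1$.
By Proposition~\ref{prop:mixed} and Remark~\ref{rem:size},
\[\rho(\Theta_4(Y_V))-\rho(\Theta_4(X_V))=4r^2+O(r),\]
which is non-zero for large $r$.

The last assertion of the theorem follows because a flip-flop induces an equivalence between the $\infty$-categories of diagrams of spectra \cite{DJW}.
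\end{proof}

\section{Lifting derived equivalences of lattices}

\subsection{Posets with a least element}\label{sec:lifting}

We call a morphism $R\to R_0$ a \emph{thickening} if it is surjective on $\pi_0$, with kernel contained in the Jacobson radical, and $R_0\neq0$.
Base change along a thickening will be called \emph{reduction}.
By Nakayama's lemma, applied to the lowest homotopy group, a perfect module with zero reduction is zero.
Hence reduction detects isomorphisms.
Moreover, a perfect module with reduction $R_0$ is free of rank one, and any generator of the reduction lifts to a generator.

The next lemma is the only place where the least element is used.

\begin{lemma}\label{lem:rectify}
Let $R\to R_0$ be a thickening and let $\Phi:\D(Y;R_0)\to\D(X;R_0)$ be an equivalence.
Assume that $Y$ has a least element $\hat0$, and that each $\Phi P_y$ is the reduction of an object $T_y\in\D(X;R)$.
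Then $X$ and $Y$ are derived equivalent over $R$.
\end{lemma}

\begin{proof}
The module $\Hom(T_y,T_z)$ has reduction $\Hom(P_y,P_z)$.
It is therefore free of rank one if $z\leq y$, and zero otherwise.
Choose $f_y:T_y\to T_{\hat0}$ lifting the canonical morphism $P_y\to P_{\hat0}$.
For $z\leq y$, composition with $f_z$ is an isomorphism $\Hom(T_y,T_z)\to\Hom(T_y,T_{\hat0})$, because its reduction is one.

Consider the objects $(T_y,f_y)$ of the slice category $\D(X;R)_{/T_{\hat0}}$.
The space of morphisms from $(T_y,f_y)$ to $(T_z,f_z)$ is the fibre over $f_y$ of composition with $f_z$.
It is contractible if $z\leq y$.
Otherwise it is empty, since $\Hom(T_y,T_z)=0$ and $f_y\neq0$.
These objects thus span a full subcategory equivalent to $Y\op$.

We obtain a diagram $Y\op\to\D(X;R)$, and hence a functor $\D(Y;R)\to\D(X;R)$ sending $P_y$ to $T_y$.
For $z\leq y$, it sends the canonical morphism $P_y\to P_z$ to a morphism whose composite with $f_z$ is $f_y$, that is, to a generator.
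So the functor is fully faithful.
Its image is generated by an exceptional collection, hence is admissible.
An object orthogonal to the image has zero reduction because $\Phi$ is an equivalence, so it is zero.
\end{proof}

For complete local rings, the existence of the objects $T_y$ is due to Rickard.

\begin{proposition}[{\cite[Section~3]{Ric2}}]\label{prop:rickard}
Let $R$ be a complete local noetherian ring with residue field $k$, and let $\Lambda$ be an $R$-algebra which is free of finite rank.
Every perfect complex $T$ over $\Lambda\otimes_Rk$ with $\operatorname{Ext}^2(T,T)=0$ is the reduction of a perfect complex over $\Lambda$.
\end{proposition}

We need the analogous statement for the thickening $\Sph\to\Z$.

\begin{lemma}\label{lem:lift}
Every object $T\in\D(X;\Z)$ with $\Hom(T,T)\simeq\Z$ is the reduction of an object of $\D(X;\Sph)$.
\end{lemma}

\begin{proof}
Let $R_n=\tau_{\leq n}\Sph$, so that $R_0=\Z$.
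We construct compatible lifts $T^{(n)}\in\D(X;R_n)$ by induction, starting from $T^{(0)}=T$.

By \cite[Section~7.4.1]{HA}, $R_n$ is a square-zero extension of $R_{n-1}$.
That is, $R_n=R_{n-1}\times_{R'}R_{n-1}$ for two sections of the projection $R'=R_{n-1}\oplus\Sigma^{n+1}\pi_n\Sph\to R_{n-1}$.
By \cite[Section~16.2]{SAG}, base change gives
\[\Perf R_n\simeq\Perf R_{n-1}\times_{\Perf R'}\Perf R_{n-1},\]
and the same then holds for diagrams indexed by $X$.
To construct $T^{(n)}$, it thus suffices to show that the two base changes $T'$ and $T''$ of $T^{(n-1)}$ to $R'$ are isomorphic.
Both reduce to $T$ along the thickening $R'\to\Z$, so $\Hom(T',T'')$ has reduction $\Z$.
The identity of $T$ therefore lifts to a morphism $T'\to T''$, which is an isomorphism.

The diagrams $T^{(n)}$ are uniformly bounded below, and the fibre of $T^{(n)}\to T^{(n-1)}$ is $\Sigma^nT\otimes_\Z\pi_n\Sph$, whose connectivity tends to infinity.
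Hence $\lim_nT^{(n)}$ is a diagram of bounded below spectra whose base change to $\Z$ is $T$.
Its values have finitely generated total integral homology, so they are finite spectra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
We may assume that $Y$ has a least element.
For any equivalence $\Phi$, the objects $\Phi P_y$ are exceptional.

We first prove (2).
By Lemmas~\ref{lem:lift} and~\ref{lem:rectify}, an equivalence over $\Z$ gives one over $\Sph$.
As recalled in section~\ref{sec:diagrams}, this gives an equivalence of diagrams in every stable $\infty$-category.

We now prove (1).
Suppose that $X$ and $Y$ are derived equivalent over a field $k$ of positive characteristic.
Let $R$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$.
By Proposition~\ref{prop:rickard} and Lemma~\ref{lem:rectify}, the posets are derived equivalent over $R$, and hence over its field of fractions.

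In all cases we thus have an equivalence over a field $K$ of characteristic $0$.
It is given by two perfect complexes of bimodules, together with isomorphisms between their two tensor products and the identity bimodules.
These data are defined over a finitely generated subring of $K$.
Such a ring has residue fields of all but finitely many prime characteristics, and we conclude by base change.
\end{proof}

\begin{corollary}\label{cor:classification}
Let $S$ be a set of characteristics. The following are equivalent.
\begin{enumerate}
\item There are two finite lattices such that $S$ is the set of characteristics of the fields over which they are derived equivalent.
\item The set $S$ is empty, or it contains $0$ and all but finitely many primes.
\end{enumerate}
\end{corollary}

\begin{proof}
The first condition implies the second by Theorem~\ref{thm:lifting}.
Conversely, two lattices of different sizes give the empty set.
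For the other sets we apply Theorem~\ref{thm:lattices}, taking for $N$ the product of the missing primes.
\end{proof}

\subsection{Application to torsion classes}\label{sec:torsion}

For a finite dimensional algebra $\Lambda$, the poset $\tors\Lambda$ of torsion classes is a lattice.
We can therefore apply Theorem~\ref{thm:lifting} whenever it is finite.
The coefficients below are unrelated to the base field of $\Lambda$.

\begin{corollary}
Let $\Lambda$ be an algebra with finitely many torsion classes, and let $X$ be a finite poset, for instance the lattice of torsion classes of another algebra.
\begin{enumerate}
\item If $\tors\Lambda$ and $X$ are derived equivalent over one field, then they are derived equivalent over suitable fields of characteristic $0$ and of almost every prime characteristic.
\item They are derived equivalent over $\Z$ if and only if they have equivalent categories of diagrams in every stable $\infty$-category.
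\end{enumerate}
\end{corollary}

Thus, for finite lattices of torsion classes, the independence of coefficients that flip-flops provide in \cite{Lad3,Gog} follows from any derived equivalence over $\Z$, however it is constructed.

\begin{remark}
Lattices of torsion classes are semidistributive \cite{DIRRT}, whereas $L^-$ and $L^+$ are not as soon as $r\geq3$.
We do not know whether an equivalence of two lattices of torsion classes over $\mathbb Q$ implies one over $\Z$.
We also do not know whether derived equivalence of posets can depend on the field within a fixed characteristic.
\end{remark}

\end{document}
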